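# A short proof of the structure theorem for the Albanese morphism of a hyperelliptic variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmans, Demleitner and Núñez described the Albanese variety and the Albanese fibres of a free quotient $A/G$ of an abelian variety. We give a one-page proof of their theorem, including isotriviality. The group $G$ acts by translations on the coinvariants of its linear action on $A$. Both the Albanese variety and the fibres can be read off from this translation action. The argument also applies to non-algebraic tori, to non-free actions, and to free actions in positive characteristic.

## 1. Introduction

### The theorem

Let $G$ be a finite group of order $n$ acting freely and holomorphically on a complex torus $A$. Let $r\colon A\to X=A/G$ be the quotient map. If $G$ does not act only by translations, $X$ is called a *hyperelliptic manifold*, and a *hyperelliptic variety* when $A$ is an abelian variety. The *Albanese morphism* of $X$ is the holomorphic map to a complex torus through which every holomorphic map from $X$ to a complex torus factors uniquely.

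Besides the formation of images, kernels and quotients of tori, we use one standard fact [BL, Proposition 1.2.1].

> **(R)** A holomorphic map between complex tori that sends $0$ to $0$ is a homomorphism.

Indeed, the derivative of a lift to the universal covers is periodic, hence constant by Liouville's theorem.

By (R), each $g\in G$ has the form $g(a)=\rho_g(a)+g(0)$, where $\rho_g$ is a group automorphism of $A$ and $\rho_{gh}=\rho_g\rho_h$. Define subtori
$$
A_0=\Big(\bigcap_{g\in G}\ker(\rho_g-1)\Big)^{0},\qquad A_1=\sum_{g\in G}(\rho_g-1)A,
$$
where the superscript $0$ denotes the identity component. Put $K_0=A_0\cap A_1$.

**Theorem.** *The map $\chi\colon G\to A/A_1$, $g\mapsto g(0)+A_1$, is a homomorphism. Put*
$$
H=\ker\chi,\qquad B=\operatorname{coker}\chi=(A/A_1)/\chi(G),
$$
*and let $\pi\colon A\to B$ be the projection.*

1. *The map $\pi$ descends to a map $f\colon X\to B$, which is the Albanese morphism of $X$.*
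2. *The map $f$ is smooth. For every $a\in A$, the group $H$ preserves $a+A_1$, and $r$ induces an isomorphism*
$$(a+A_1)/H\;\cong\; f^{-1}(\pi(a)).$$
*In particular, every fibre is a complex torus or a hyperelliptic manifold.*
3. *The torus $A_1$ is the unique $\rho(G)$-stable subtorus for which addition $A_0\times A_1\to A$ is an isogeny. Write $g(0)=t_g^{(0)}+t_g^{(1)}$ in any way with $t_g^{(i)}\in A_i$. Then $G$ acts on $A_0/K_0$ through the translations by $t_g^{(0)}$, and*
$$
B\cong (A_0/K_0)/G,\qquad H=\{g\in G: t_g^{(0)}\in K_0\}.
$$
*Under this isomorphism, $f$ sends $r(a_0+a_1)$ to the class of $a_0$, for $a_i\in A_i$.*
4. *The restriction $\pi|_{A_0}\colon A_0\to B$ is an isogeny, and $A_0\times_BX\cong A_0\times(A_1/H)$ over $A_0$. Thus $f$ is isotrivial.*

If $A$ is an abelian variety, then so are its subtori and their quotient tori. In that case $X$ and the fibres are projective, and all the maps above are algebraic by Chow's theorem. So the fibres are abelian or hyperelliptic varieties.

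The Theorem contains the main theorem of [BDN], in the precise form given at the end of §3 of that paper. Their $A_0$ is defined as ours is, and their $A_1$ equals ours by the uniqueness in (3). Their $K_0$ is the first projection of $\ker(A_0\times A_1\to A)$, which is $A_0\cap A_1$.

### Previous work

The Theorem for hyperelliptic varieties is due to Belmans, Demleitner and Núñez [BDN]. Theirs is the only proof of the full statement that I know. They record two precursors. Catanese [C, Proposition 25] computed the Albanese variety for cyclic $G$. A less explicit description occurs within Ueno's proof of [U, Theorem 7.13], on nonsingular models of finite quotients of abelian varieties.

The proof in [BDN, §3] runs through eight lemmas and a proposition. It constructs $A_1$ from an invariant polarization and Poincaré's reducibility theorem. It then transports the action to a quotient of $A_0\times A_1$ and computes with the non-unique elements $t_g^{(i)}$ to obtain $B$, $H$ and the fibres. Finally, it counts invariant holomorphic $1$-forms to show that $\operatorname{Alb}(X)\to B$ is an isogeny, and uses connectedness of the fibres to show that this isogeny is an isomorphism. Isotriviality is quoted from Kawamata [K, Theorem 8.3], or alternatively from Ueno.

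### What is new

The contribution is a simpler proof, which differs in three ways.

- We work in the quotient $A/A_1$, with $A_1$ given by a formula. Then $H$ and $B$ are the kernel and cokernel of a single homomorphism. No polarization or reducibility theorem is needed, and there is no independence of choices to check.
- We verify the universal property directly. This uses neither differential forms, nor the fibres, nor the prior existence of the Albanese variety.
- We prove isotriviality by writing down the trivialization.

No result of [BDN], [C], [K] or [U] is used. Section 3 gives extensions that the method yields with little extra work.

The individual devices are classical. Albanese morphisms of homogeneous varieties are computed from the universal property in the same spirit; see [Br]. The norm endomorphism in Step 3 is the usual tool for isotypical decompositions [BL, §13.6]. Trivializing a fibration by a torus action, as in Step 4, is the idea behind the Calabi construction; see [FW], and [Br] for the algebraic setting.

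## 2. Proof of the Theorem

For $g\in G$ and $a\in A$ we have
$$
g(a)-a=(\rho_g-1)a+g(0). \tag{$*$}
$$
Let $p\colon A\to A/A_1$ be the projection. Applying $p$ to $(*)$ gives
$$
p(g(a))=p(a)+\chi(g). \tag{$**$}
$$
Taking $a=h(0)$ shows that $\chi(gh)=\chi(g)+\chi(h)$. Hence $\chi(G)$ is a finite subgroup of $A/A_1$, and $B$ is a complex torus. By $(**)$, the map $\pi$ is $G$-invariant. So $\pi=f\circ r$ for a surjective holomorphic map $f\colon X\to B$.

**Step 1: the universal property.** Let $u\colon X\to T$ be a holomorphic map to a complex torus. After a translation of $T$, we may assume that $\varphi=u\circ r$ sends $0$ to $0$. By (R), $\varphi$ is a homomorphism. It is $G$-invariant, so it kills the left side of $(*)$ for all $g$ and $a$. Taking $a=0$ shows that it kills every $g(0)$, and then $(*)$ shows that it kills $A_1$. Thus $\varphi$ factors through $\pi$, so $u$ factors through $f$. The factorization is unique because $f$ is surjective. This proves (1).

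**Step 2: the fibres.** Since $\pi$ is a submersion and $r$ is a local isomorphism, $f$ is a submersion. Put $C=a+A_1$ and $b=\pi(a)$. By $(**)$, the set $g(C)$ is the fibre of $p$ over $p(a)+\chi(g)$. Hence the stabilizer of $C$ is $H$, and
$$
\pi^{-1}(b)=\bigsqcup_{gH\in G/H}g(C).
$$
So $G$ permutes the connected components of the manifold $\pi^{-1}(b)$ transitively, and
$$
f^{-1}(b)=\pi^{-1}(b)/G\cong C/H.
$$
The group $H$ acts freely on $C\cong A_1$. The quotient is a torus if $H$ acts by translations, and is hyperelliptic otherwise. This proves (2).

**Step 3: the description in terms of $A_0$.** Let $\nu=\sum_g\rho_g\in\operatorname{End}(A)$. From $\rho_g\nu=\nu=\nu\rho_g$ we get $\nu(A)\subseteq A_0$ and $\nu(A_1)=0$. Multiplication by $n$ is surjective on $A$, and
$$
na=\nu(a)-\sum_g(\rho_g-1)a\in A_0+A_1,
$$
so $A=A_0+A_1$. On $K_0$ the map $\nu$ equals both $n$ and $0$, so $K_0$ is finite. Thus $A_0\times A_1\to A$ is an isogeny.

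The torus $A_1$ is $\rho(G)$-stable because $\rho_g(a)=a+(\rho_g-1)a$. Let $A_1'$ be any stable subtorus for which $A_0\times A_1'\to A$ is an isogeny. Then $(\rho_g-1)A=(\rho_g-1)A_1'\subseteq A_1'$ for all $g$. So $A_1\subseteq A_1'$, and equality holds by dimension.

Finally, $p$ induces an isomorphism $A_0/K_0\cong A/A_1$. It sends the class of $a_0$ to $p(a_0+a_1)$, and in particular the class of $t_g^{(0)}$ to $\chi(g)$. Under this isomorphism, the definitions of $B$, $H$ and $f$ become the formulas in (3).

**Step 4: isotriviality.** By Step 3, $A_0\to B$ is an isogeny. Translations by $A_0$ commute with $G$, so $A_0$ acts on $X$. Writing this action as $x\mapsto x+t$, we have $f(x+t)=f(x)+\pi(t)$. Therefore
$$
A_0\times f^{-1}(0)\longrightarrow A_0\times_BX,\qquad (t,x)\longmapsto(t,x+t),
$$
is an isomorphism, with inverse $(t,y)\mapsto(t,y-t)$. Since $f^{-1}(0)\cong A_1/H$ by Step 2, this proves (4). $\qquad\blacksquare$

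## 3. Complements

Nothing in this section is needed for the Theorem.

### 3.1. A uniform trivializing cover

*The kernel of $A_0\to B$ is killed by $n$, and $f$ becomes a product after base change along multiplication by $n$ on $B$.*

*Proof.* The map $a\mapsto\sum_g g(a)$ is $G$-invariant and differs from $\nu$ by a constant. So $\nu\colon A\to A_0$ is $G$-invariant. By Step 1, $\nu=\sigma\circ\pi$ for a homomorphism $\sigma\colon B\to A_0$. Restricting to $A_0$ gives $\sigma\circ\pi|_{A_0}=n$, which proves the first claim.

Also $\pi\sigma\pi=\pi\nu=n\pi$, so $\pi|_{A_0}\circ\sigma=n$. The second claim follows by pulling back the isomorphism in (4) along $\sigma$. $\square$

### 3.2. Non-free actions

*Let $G$ be any finite group acting holomorphically on $A$, and let $X=A/G$ be the quotient complex space. The Theorem still holds, except for the smoothness of $f$ and the last sentence of (2).*

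*Proof.* Apart from those two assertions, freeness was used only to identify $f^{-1}(b)$ with $\pi^{-1}(b)/G$ as a complex space. Choose local coordinates $z_1,\dots,z_q$ on $B$ centred at $b$. Near $f^{-1}(b)$ there is a $G$-equivariant exact sequence
$$
(r_*\mathcal O_A)^{\oplus q}\xrightarrow{(z_1,\dots,z_q)}r_*\mathcal O_A\longrightarrow r_*\mathcal O_{\pi^{-1}(b)}\longrightarrow0 .
$$
Taking $G$-invariants is exact, by averaging. Since $(r_*\mathcal O_A)^G=\mathcal O_X$, we obtain $\mathcal O_{f^{-1}(b)}=(r_*\mathcal O_{\pi^{-1}(b)})^G$, as required. $\square$

### 3.3. Arbitrary characteristic

*The Theorem holds for a free action of a finite group $G$ on an abelian variety over any algebraically closed field $k$, with abelian varieties in place of tori. Here $A_0$ has its reduced structure, and $K_0$ is the scheme-theoretic intersection. The isogeny in (4) is étale if $n$ is invertible in $k$.*

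*Proof.* Over $k$, the fact (R) holds, multiplication by $n$ is an isogeny, and $r$ is an étale $G$-torsor [M, §§4, 6, 7]. The map $\pi$ is the quotient by an abelian subvariety followed by the quotient by a finite group of $k$-points. So $\pi$ is smooth, and in particular its kernel and fibres are reduced. Steps 1 and 2 therefore apply unchanged.

The identities in Steps 3 and 4 are identities of morphisms. They show that $K_0\subseteq A[n]$ as group schemes, and that $A_0\to A/A_1$ is surjective with kernel $K_0$. So these steps apply too. The argument of 3.1 gives $\ker(\pi|_{A_0})\subseteq A_0[n]$, and $A_0[n]$ is étale when $n$ is invertible in $k$. $\square$

### 3.4. The canonical bundle

Return to the setting of the Theorem. In [BDN, §5], the next statement is deduced for hyperelliptic varieties from a canonical bundle formula. It also follows directly from the description of $H$ as a kernel.

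*If the Albanese fibres have trivial canonical bundle, then $\omega_X\cong f^*L$ for a torsion line bundle $L$ on $B$.*

*Proof.* Let $\delta(g)$ be the determinant of $\rho_g$ on the tangent space $T_0A$. Then $\omega_X=(A\times\mathbb C)/G$, where $G$ acts on $\mathbb C$ by $\delta^{-1}$. Since $\rho_g$ acts trivially on $A/A_1$, the number $\delta(g)$ is also its determinant on $T_0A_1$.

A nowhere vanishing holomorphic top form on $A_1/H$ pulls back to a nonzero constant $H$-invariant top form on $A_1$. Hence $\delta(H)=1$. So $\delta$ is a character of $G/H$, which is the Galois group of the étale cover $A/A_1\to B$. The line bundle
$$
L=\big((A/A_1)\times\mathbb C\big)/(G/H)
$$
defined by $\delta^{-1}$ is torsion, and $p\times\mathrm{id}_{\mathbb C}$ induces an isomorphism $\omega_X\cong f^*L$. $\square$
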